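# Exponential decay of gluing maps by stretching and interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukaya, Oh, Ohta and Ono proved that gluing two bordered pseudoholomorphic curves parametrizes all nearby solutions, and that all derivatives of the gluing map in the neck length decay exponentially. We give a short proof of both statements, with a better rate. The glued curves converge exponentially in $C^0$. Their derivatives are bounded, because a change of neck length is an affine change of the equation on a fixed surface. Interpolation between these two facts gives the theorem.

## 1. Introduction

### Previous work

The main result of [FOOO] consists of a gluing theorem (Theorem 3.13 there) and an exponential decay estimate (Theorem 6.4). Its proof, outlined in [FOOO09, §A1.4], combines Donaldson's alternating method [D] with Newton iteration. It then differentiates every step of the iteration, carrying five inequalities through an induction and losing one Sobolev derivative for each derivative in the neck length. This takes four chapters and seven appendices.

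Several other approaches are known for interior nodes.

- Li and Sheng [LS] prove exponential decay of the first derivative by differentiating a glued right inverse.
- Parker [Pk] obtains decay of all derivatives, at every subcritical rate, using a scale of Banach norms on families of curves in exploded manifolds.
- Polyfold theory [HWZ] gives smooth charts for the exponential gluing profile. Related results give $C^1$ charts [C] and smoothness relative to the space of domains [Sw]. A logarithmic theory is outlined in [Pa2].

### Setting

Let $(X,J)$ be a compact almost complex $2n$-manifold, and let $L\subset X$ be a compact totally real $n$-dimensional submanifold. Embed $X$ in a Euclidean space, so that maps can be subtracted.

For $j=1,2$, let $\Sigma_j$ be a bordered Riemann surface consisting of a compact part $K_j$ and one strip-like end. Put $K=K_1\sqcup K_2$ and
$$\Sigma_R=K_1\cup([0,R]\times[0,1])\cup K_2,\qquad \Sigma_\infty=\Sigma_1\sqcup\Sigma_2 .$$
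The *neck* is the middle strip, with coordinates $(s,t)$, or the two ends if $R=\infty$. On a finite neck put $r_1=s$ and $r_2=R-s$. Translation identifies this neck with an initial segment of the end of $\Sigma_j$, on which $r_j$ is the distance to $K_j$.

Let $r$ be the distance to $K$. The surface $K^S=\{r\le S\}$ is the same for all $R>2S$. The two *halves* $K_j\cup\{r_j\le R/2\}$ of $\Sigma_R$ are also subsets of $\Sigma_\infty$.

All maps send the boundary to $L$. Maps on $\Sigma_\infty$ must converge to the same point along both ends. Fix a $J$-holomorphic map $u_*:\Sigma_\infty\to X$, with limit $p\in L$.

Let $E$ be a finite-dimensional vector space. Let $\nu(z,y):E\to\Lambda^{0,1}_z\otimes T_yX$ be linear maps that depend smoothly on $(z,y)\in K\times X$ and vanish for $z$ near the neck. A *solution* on $\Sigma_R$ is a pair $(u,\kappa)$, with $\kappa\in E$, such that
$$\bar\partial_Ju=\nu(\cdot,u)\kappa. \tag{1}$$
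Let $\mathcal M_R(\epsilon)$ be the set of solutions with $|\kappa|<\epsilon$ and $\sup\operatorname{dist}(u,u_*)<\epsilon$ on both halves.

Write $H^m_\delta$ for the Sobolev space with norm
$$\|f\|_{m,\delta}^2=\sum_{k\le m}\int e^{2\delta r}|\nabla^kf|^2 .$$
We make the following transversality assumption, for some $m\ge2$ and $0<\delta<\pi$.

**(T)** The linearization $(\xi,\kappa)\mapsto D_{u_*}\xi-\nu(\cdot,u_*)\kappa$ is onto $H^m_\delta$. Here $\xi\in H^{m+1}_{\rm loc}$ is tangent to $L$ along the boundary and, in a chart at $p$, satisfies $\xi-v\in H^{m+1}_\delta$ on both ends for a common $v\in T_pL$.

**Theorem.** *Assume (T), and let $0<c<\pi-\delta/2$. There are an open ball $V\subset\mathbb R^d$ about $0$, a number $R_0$, and solutions*
$$g_R(\rho)=(u_R^\rho,\kappa_R^\rho)\quad\text{on }\Sigma_R\qquad(\rho\in V,\ R_0<R\le\infty),$$
*with $g_\infty(0)=(u_*,0)$ and the following properties.*

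**(a)** *The map $g_R$ is a diffeomorphism onto an open, transversally cut out subset of the space of solutions. Its inverse is a smooth function $\lambda$ of $\kappa$ and finitely many values of $u$, and $\lambda$ does not depend on $R$.*

**(b)** *For each $\epsilon>0$ there is a ball $V'\subset V$ about $0$ with $g_R(V')\subset\mathcal M_R(\epsilon)$ for all large $R\le\infty$. For each ball $V'\subset V$ about $0$ there is $\epsilon>0$ with $\mathcal M_R(\epsilon)\subset g_R(V')$ for all large $R\le\infty$.*

**(c)** *For each $S\geq0$, the pair $(u_R^\rho(z),\kappa_R^\rho)$ is smooth in $(R,\rho,z)\in(R_0+2S,\infty)\times V\times K^S$. On this range, for all $k,\ell\ge0$ and all multi-indices $\alpha$,*
$$\big\|\partial_\rho^\alpha\partial_R^\ell\big(g_R(\rho)-g_\infty(\rho)\big)\big\|_{C^k(K^S)}\le C_{k,\ell,\alpha,S}\,e^{-cR}.$$

### This gives the main result of [FOOO]

Take $R=10T$ and $E=\mathcal E_1^{\mathfrak{ob}}\oplus\mathcal E_2^{\mathfrak{ob}}$. Let $\nu$ be the parallel transport used there, cut off away from $u_*$. Then (1) is the equation $\bar\partial u\equiv0 \bmod \mathcal E_1(u)\oplus\mathcal E_2(u)$, and $u$ determines $\kappa$.

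Their Assumption 3.12 implies (T). Indeed, mapping transversality solves the linear equation on each $\Sigma_j$, and evaluation transversality lets one correct the solutions so that their limits agree. The solutions on $\Sigma_\infty$ near $u_*$ form their fibre product $V_1\times_LV_2$. Set
$$\mathrm{Glue}_T=g_{10T}\circ g_\infty^{-1}.$$

The neighbourhoods in [FOOO] require $C^1$-distance less than $\epsilon$ from $u_*$ on $K$, and diameter less than $\epsilon$ on the neck. Here $K$ must be taken large enough for $u_*$ itself to qualify (compare their Remark 3.2). Such a neighbourhood lies in $\mathcal M_R(C\epsilon)$, and it contains some $\mathcal M_R(\epsilon')$ by (E1) below. So (a) and (b) give their Theorem 3.13.

Part (c) with $\ell\ge1$ gives their Theorem 6.4. Their bound is $e^{-\delta_1T}$, where $\delta_1$ can be taken to be $\pi$. They use $\delta\le\delta_1/10$, so (c) gives $e^{-9\pi T}$. Our threshold for $T$ is also independent of the number of derivatives.

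A gluing map depends on choices. Ours parametrizes the same solutions as theirs, but we do not claim that it equals the limit of their iteration.

### What is new

The new part is the proof of (c), which rests on three observations.

1. The glued solution is characterized by (1) and $\lambda=\rho$. So no pregluing, right inverse or iteration has to be differentiated.
2. Changing $R$ amounts to stretching one square of the neck. This changes the equation affinely on a fixed Banach space. The ordinary implicit function theorem then bounds all derivatives, with no loss of regularity.
3. Bounded derivatives and exponential $C^0$-convergence imply exponential convergence of all derivatives.

I have not found this argument in the literature, although its ingredients are classical. Varying the complex structure on a fixed surface is standard in Teichmüller theory. Interpolation is used in this way for geometric flows [Ha]. Normalization by point values appears in [Pa1, Appendix B] and [Pk]. Sections 2–4 are a compact version of the usual gluing argument at fixed $R$; compare [MS, Chapter 10], [Si, §3] and [FOOO09, §7.1]. No gluing result is quoted.

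## 2. Standard tools and decay on strips

We use the Sobolev embedding and multiplication theorems, the inverse function theorem, and the following four facts. The first two are local and hold up to a totally real boundary [MS, Appendix B].

**(E1) Nonlinear regularity.** Solutions of (1) of class $C^1$ are smooth. A family of solutions with $\kappa$ bounded and $du$ bounded in $L^4_{\rm loc}$ is bounded in $C^\infty_{\rm loc}$.

The $L^4$ bound is automatic where $u$ takes values in a bounded chart in which $L=\mathbb R^n$ and $|J-i|\le\theta_0$, for a small constant $\theta_0$. Indeed, for a cutoff function $\beta$,
$$|(\partial_s+i\partial_t)(\beta u)|\le\theta_0|d(\beta u)|+C.$$
After reflection in the boundary, the Calderón–Zygmund inequality $\|dw\|_{L^4}\le C\|(\partial_s+i\partial_t)w\|_{L^4}$ absorbs the first term. In particular, uniformly convergent solutions converge in $C^\infty_{\rm loc}$.

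**(E2) Linear regularity.** Suppose $\eta\in C^1$ has real boundary values and solves $\eta_s+\tilde J\eta_t+B\eta=h$. Here the data are smooth, and $\tilde J(s,t)$ is a complex structure for which $\mathbb R^n$ is totally real at boundary points. Then $\eta$ is smooth, and for $Q\Subset Q'$,
$$\|\eta\|_{H^{k+1}(Q)}\le C\big(\|h\|_{H^k(Q')}+\|\eta\|_{L^2(Q')}\big).$$
The constant is uniform over $C^\infty$-compact families of such $(\tilde J,B)$.

**(E3) Fredholm property** [LM]. For $0<\delta<\pi$, the operator in (T) is Fredholm. We need only that its kernel is finite-dimensional.

**(E4) Interpolation** [Hö, Appendix A]. On a bounded convex domain, for $0\le k<N$,
$$\|f\|_{C^k}\le C\|f\|_{C^0}^{1-k/N}\|f\|_{C^N}^{k/N}.$$

Fix $\mu\in(\delta,\pi)$ with $c':=\mu-\delta/2>c$, and put $\theta=\min(\theta_0,1-\mu/\pi)$. The next lemma is the classical isoperimetric argument; compare [MS, §4.7].

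**Lemma 1.** *Let $J$ be an almost complex structure with $|J-i|\le\theta$ on a closed ball about $0$ in $\mathbb C^n$. Let $u$ map $[0,R]\times[0,1]$ into this ball, be real for $t=0,1$, and satisfy $u_s+J(u)u_t=0$. Then*
$$|\nabla^ku|\le C_k\,e^{-\mu r}\sup|u|\qquad(k\ge1,\ r\ge1),$$
*with $C_k$ independent of $R$ and $u$.*

Letting $R\to\infty$ gives the same estimate on half-infinite strips. If $J=i$, scaling removes the restriction on the size of $u$.

*Proof.* Let $z$ be a point with $r(z)\ge1$, and let $Q$ be the unit square of the strip centred at its $s$-coordinate. By (E1), $J(u)$ is uniformly bounded in every $C^k(Q)$. Apply (E2) to $u-v$ for constants $v\in\mathbb R^n$. This gives
$$|\nabla^ku(z)|\le C_k\inf_v\|u-v\|_{L^2(Q)}\le C_k'\min\big(\sup|u|,\ \|u_t\|_{L^2(Q)}\big). \tag{2}$$
The last step uses Poincaré's inequality, the vanishing of $\operatorname{Im}u$ at $t=0$, and $|u_s|\le2|u_t|$.

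Write $u=f+ih$ with $f,h$ real. Since $|iu_s-u_t|\le\theta|u_t|$,
$$(1-\theta)|u_t|^2\le\langle iu_s,u_t\rangle=\partial_t(h\cdot f_s)-\partial_s(h\cdot f_t).$$
As $h$ vanishes at $t=0,1$, Wirtinger's inequality gives
$$\Big|\int_0^1h\cdot f_t\,dt\Big|\le\frac1\pi\|h_t\|_{L^2}\|f_t\|_{L^2}\le\frac1{2\pi}\int_0^1|u_t|^2dt.$$
Therefore $I(\tau)=\int_{\{r\ge\tau\}}|u_t|^2$ satisfies $2\mu I\le-I'$. This inequality at $\tau=1$, together with (2), gives $I(1)\le C\sup|u|^2$. Hence $I(\tau)\le Ce^{-2\mu\tau}\sup|u|^2$ for $\tau\ge1$. Now apply (2) again. ∎

## 3. The equation, uniformly in $R$

Fix a smooth function $\chi:\mathbb R\to[0,1]$ that is $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$. From now on, constants are independent of $R$ and $\rho$.

### Coordinates

Choose a chart at $p$ in which $p=0$, $L=\mathbb R^n$ and $J(0)=i$. Choose a metric that is Euclidean near $p$. Choose a connection on $TX$ that is trivial near $p$ and makes $L$ totally geodesic; one is obtained by patching the trivial connections of charts that flatten $L$.

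Take $a>0$ so small that the following hold.

- On the ball of radius $2a$ in the chart, the metric is Euclidean, the connection is trivial, and $|J-i|\le\theta$.
- Each exponential map $\operatorname{Exp}_y$ embeds the ball of radius $2a$. For $y\in L$, it identifies $T_yL$ with $L$ on that ball.

Cut $u_*$ off to $0$ far out on the ends. This gives a map $\bar u$ with $u_*=\operatorname{Exp}_{\bar u}\xi_*$ and $\sup|\xi_*|<a/2$. Enlarge $K$ so that $\bar u=0$ on and near the neck. This only shifts $R$ by a constant.

Now $\bar u$ is defined on every $\Sigma_R$. We write maps as $u=\operatorname{Exp}_{\bar u}\xi$, where $\xi$ is a section of $\bar u^*TX$ tangent to $L$ along the boundary. On the neck, $u=\xi$.

### Function spaces

Let $B_R$ be the Banach space of pairs $x=(\xi,\kappa)$ with norm
$$\|x\|=\sup|\xi|+\|\nabla\xi\|_{m,\delta}+|\kappa|.$$
Sobolev embedding gives $|\nabla\xi|\le Ce^{-\delta r}\|x\|$. So for $R=\infty$, $\xi$ has a limit in $\mathbb R^n$ on each end. In defining $B_\infty$ we require these limits to have a common value $v$.

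On the first end, $\xi(s,t)-v=-\int_0^\infty\xi_s(s+\tau,t)\,d\tau$, and similarly on the second. Minkowski's inequality then gives $\|\xi-v\|_{m+1,\delta}\le C\|x\|$ on the ends. Thus $B_\infty$ is the domain in (T).

Let $Y_R$ be the space of $\bar u^*TX$-valued $(0,1)$-forms of class $H^m_\delta$. Identify $\Lambda_z^{0,1}\otimes T_{\operatorname{Exp}_{\bar u(z)}\xi}X$ with $\Lambda_z^{0,1}\otimes T_{\bar u(z)}X$, real-linearly and smoothly in $(z,\xi)$. On the neck, do this by identifying a form with its value on $2\partial_s$ in the chart. Equation (1) becomes $F_R(x)=0$, where
$$F_R:U_R\to Y_R,\qquad U_R=\{x:\ \sup|\xi|<a,\ \|x\|<\|x_*\|+1\}.$$
Here $x_*=(\xi_*,0)$, which lies in $B_\infty$ by Lemma 1.

On $K$, the map $F_R$ is a first-order quasilinear operator with smooth coefficients, independent of $R$. On the neck,
$$F_R(x)=\xi_s+J(\xi)\xi_t .$$
For finite $R$ we also define
$$H_R(x)=\chi'(s-R/2)\,J(\xi)\xi_t\in Y_R.$$

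**Lemma 2.** *The maps $F_R$ and $H_R$ are smooth on $U_R$. Their derivatives of each order $k\ge0$ are bounded independently of $R$.*

*Proof.* On a compact surface, $H^m$ is a Banach algebra. Composition with a smooth function is a smooth map of $H^m$, with derivatives bounded on bounded sets. This settles the claim on $K$.

On a unit square $Q$ in the neck, we have $\|\xi\|_{H^m(Q)}\le C\|x\|$. Each term of $d^kF_R(x)[x_1,\dots,x_k]$ contains exactly one factor differentiated in $s$ or $t$. Hence, for $x_l=(\xi_l,\kappa_l)$ of norm at most $1$,
$$\|d^kF_R(x)[x_1,\dots,x_k]\|_{H^m(Q)}\le C_k\Big(\|\nabla\xi\|_{H^m(Q)}+\sum_l\|\nabla\xi_l\|_{H^m(Q)}\Big).$$
Multiply by the weight, square, and sum over squares covering the neck with bounded overlap. The same bounds control the Taylor remainders, which proves smoothness. The proof for $H_R$ is identical. ∎

### The normalization

By (T) and (E3), $dF_\infty(x_*)$ is onto, with kernel of finite dimension $d$. The coordinates of $\kappa$ and of the values $\xi(z)$ separate the points of this kernel. So some $d$ of them define a linear map $\Lambda$ that restricts to an isomorphism from the kernel to $\mathbb R^d$. For all large $R\le\infty$, put
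$$\lambda(x)=\Lambda x-\Lambda x_*,\qquad \Phi_R=(F_R,\lambda):U_R\to Y_R\oplus\mathbb R^d.$$
Then $\Phi_\infty(x_*)=0$, and $d\Phi_\infty(x_*)$ is invertible. We will define $g_R(\rho)$ by solving $\Phi_R(x)=(0,\rho)$.

## 4. Gluing at a fixed neck length

### The linear problem

Let $x\in B_\infty$ have components $\xi_j$ on $\Sigma_j$ and limit $v$. Put $\eta_j=\xi_j-v$ on the ends. Define $Gx\in B_R$ by keeping $\kappa$ and taking the section
$$\xi_1+\chi(r)\eta_2\ \text{ on the first half},\qquad \xi_2+\chi(r)\eta_1\ \text{ on the second half}.$$
On $\{r\ge1\}$ both expressions equal $v+\eta_1+\eta_2$. Since $r\le r_j$, the linear map $G$ is bounded uniformly in $R$. The term added on $K^S$ comes from distance at least $R-S$ along the opposite end, so
$$\|Gx-x\|_{H^{m+1}(K^S)}\le C_Se^{-\delta R}\|x\|. \tag{3}$$

Define $P:Y_R\oplus\mathbb R^d\to Y_\infty\oplus\mathbb R^d$ by keeping the second component and splitting $f\in Y_R$ as
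$$f_1=(1-\chi(s-R/2))f\ \text{ on }\Sigma_1,\qquad f_2=\chi(s-R/2)f\ \text{ on }\Sigma_2.$$
This map is also uniformly bounded. Fix $C_0\ge1$ with $\|G\|,\|P\|\le C_0$.

If $x_0\in U_\infty$ has compact support, then for large $R$ it is also an element of $U_R$. We have $Gx_0=x_0$ and $\|\Phi_R(x_0)\|=\|\Phi_\infty(x_0)\|$.

**Lemma 3.** *Let $x_0\in U_\infty$ have compact support, and put $A_R=d\Phi_R(x_0)$. If $A_\infty$ is invertible, then so is $A_R$ for large $R$, and $\|A_R^{-1}\|\le2C_0^2\|A_\infty^{-1}\|$.*

*Proof.* Choose $S\ge1$ so that $K^S$ contains the support of $x_0$ and the points used in $\Lambda$. On $\{r\ge S\}$, the first component of $A_R$ is $\partial_s+i\partial_t$. Constants $C$ in this proof may depend on $x_0$.

*Right inverse.* Given $y=(f,\rho)$, let $x=A_\infty^{-1}Py$. On $\{r\ge S\}$, the first component of $A_RGx$ is $f_1+f_2=f$. On $K^S$, and in the $\mathbb R^d$ component, $A_RGx-y$ equals $A_R(Gx-x)$. So (3) gives
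$$\|A_RGA_\infty^{-1}P-1\|\le Ce^{-\delta R}\le\tfrac12$$
for large $R$. A Neumann series gives a right inverse with the stated bound.

*Injectivity.* Suppose $A_Rx=0$. Then $\xi$ is holomorphic on $\{r\ge S\}$. Put $v=\xi(R/2,0)\in\mathbb R^n$. By Lemma 1, the $C^{m+1}$ norm of $\xi-v$ on $\{|s-R/2|\le1\}$ is at most $Ce^{-\mu R/2}\|x\|$.

Define $\tilde x\in B_\infty$ to agree with $x$ on the halves, and to be $v+(1-\chi(r_j-R/2))(\xi-v)$ on the end of $\Sigma_j$. Then $A_\infty\tilde x$ is supported in $\{R/2\le r\le R/2+1\}$, and
$$\|x\|\le\|\tilde x\|\le C\|A_\infty\tilde x\|\le Ce^{(\delta-\mu)R/2}\|x\|.$$
Since $\mu>\delta$, this forces $x=0$ for large $R$. ∎

### Construction, and proof of (a)

Put $M=4C_0^2\|d\Phi_\infty(x_*)^{-1}\|$. By Lemma 2, we can choose $0<b<\min(a,1)/2$ with
$$b\sup_{U_R}\|d^2\Phi_R\|\le\frac1{2M}\quad\text{for all large }R\le\infty.$$
Let $V$ be the open ball of radius $\rho_0=b/(4MC_0)$.

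By Lemma 1, cutoffs of $x_*$ converge to $x_*$ in $B_\infty$. Fix a compactly supported cutoff $x_0$ so close to $x_*$ that
$$\|x_0-x_*\|<b,\qquad\|\Phi_\infty(x_0)\|<\rho_0,\qquad\|d\Phi_\infty(x_0)^{-1}\|\le2\|d\Phi_\infty(x_*)^{-1}\|.$$
Lemma 3 gives $R_0$ such that $\|A_R^{-1}\|\le M$ for $R_0<R\le\infty$. Enlarge $R_0$ so that $R_0\ge4$, and so that $K^{R_0/2-1}$ contains the support of $x_0$ and the points used in $\Lambda$.

Let $\mathcal B_R\subset U_R$ be the open ball of radius $b$ about $x_0$. On this ball, $\|A_R^{-1}d\Phi_R-1\|\le\frac12$. By the inverse function theorem in its contraction form, $\Phi_R$ is a diffeomorphism from $\mathcal B_R$ onto an open set containing the ball of radius $b/(2M)$ about $\Phi_R(x_0)$. Moreover, for $x,x'\in\mathcal B_R$,
$$\|d\Phi_R(x)^{-1}\|\le2M,\qquad\|x-x'\|\le2M\|\Phi_R(x)-\Phi_R(x')\|. \tag{4}$$

For $\rho\in V$ we have $\|(0,\rho)-\Phi_R(x_0)\|<2\rho_0\le b/(2M)$. So there is a unique $x_R(\rho)\in\mathcal B_R$ with
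$$\Phi_R(x_R(\rho))=(0,\rho),$$
and by (4) it satisfies
$$\|x_R(\rho)-x_0\|<b/C_0. \tag{5}$$
Let $g_R(\rho)$ be the corresponding solution. It is smooth by (E1). Uniqueness gives $x_\infty(0)=x_*$. Since $\Phi_R=(F_R,\lambda)$ is a diffeomorphism on $\mathcal B_R$, part (a) follows.

### The rate of convergence

**Lemma 4.** $\|x_R(\rho)-Gx_\infty(\rho)\|\le Ce^{-c'R}$.

*Proof.* Write $x=x_\infty(\rho)$. Since $Gx_0=x_0$, (5) shows that $Gx\in\mathcal B_R$. By (4), it suffices to estimate $\Phi_R(Gx)-(0,\rho)$.

By Lemma 1, $\eta_j$ and all its derivatives are $O(e^{-\mu r_j})$ on $\{r_j\ge1\}$. Hence
$$\|Gx-x\|_{H^{m+1}(K^S)}\le C_Se^{-\mu R}. \tag{6}$$
It follows that $\lambda(Gx)-\rho$ and $\|F_R(Gx)\|_{H^m(K^1)}$ are $O(e^{-\mu R})$.

On $\{r\ge1\}$, subtracting the equations satisfied by $\xi_1$ and $\xi_2$ gives
$$F_R(Gx)=\big(J(\xi_1+\eta_2)-J(\xi_1)\big)\partial_t\eta_1+\big(J(\xi_2+\eta_1)-J(\xi_2)\big)\partial_t\eta_2.$$
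This expression and its derivatives are $O(e^{-\mu r_1}e^{-\mu r_2})=O(e^{-\mu R})$. Finally, $(\int_{\Sigma_R} e^{2\delta r})^{1/2}\le Ce^{\delta R/2}$, and $c'=\mu-\delta/2$. ∎

Lemma 4 and (6) give
$$\|g_R(\rho)-g_\infty(\rho)\|_{C^0(K^S)}\le C_Se^{-c'R}. \tag{7}$$

### Proof of (b)

By (4), $\|x_\infty(\rho)-x_*\|\le2M|\rho|$. On the halves, $Gx_\infty(\rho)-x_\infty(\rho)$ is uniformly $O(e^{-\mu R/2})$. Together with Lemma 4, this proves the first inclusion.

For the second, consider any sequence of solutions in $\mathcal M_{R_k}(\epsilon_k)$ with $\epsilon_k\to0$ and $R_k\to\infty$, allowing $R_k=\infty$. It suffices to show that they eventually lie in $g_{R_k}(V')$.

For large $k$ they are represented by $x_k=(\xi_k,\kappa_k)$ with $\sup|\xi_k|<a$. We have $\kappa_k\to0$, and $\xi_k-\xi_*\to0$ uniformly on the halves. By (E1), $\xi_k\to\xi_*$ in $C^\infty_{\rm loc}$.

By Lemma 1, the integrand defining $\|\nabla(\xi_k-\xi_0)\|_{m,\delta}^2$ is at most $Ce^{2(\delta-\mu)r}$. Dominated convergence therefore gives
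$$\|x_k-x_0\|\to\|x_*-x_0\|<b.$$
So $x_k\in\mathcal B_{R_k}$ for large $k$. Also $\lambda(x_k)\to0$. By uniqueness, $x_k=x_{R_k}(\lambda(x_k))$, with $\lambda(x_k)\in V'$ for large $k$. ∎

## 5. Derivatives: proof of (c)

### Step 1. Stretching bounds the derivatives in $(R,\rho)$

Fix a finite $R>R_0$. For small $\sigma$, define a diffeomorphism $\phi_\sigma:\Sigma_R\to\Sigma_{R+\sigma}$ to be the identity on $K$ and
$$\phi_\sigma(s,t)=\big(s+\sigma\chi(s-R/2),\,t\big)$$
on the neck. It preserves $r_1$ to the left of the stretched square and $r_2$ to the right. So it is the identity on $K^{R/2-1}$.

Pullback by $\phi_\sigma$ turns the neck equation into
$$\xi_s+\big(1+\sigma\chi'(s-R/2)\big)J(\xi)\xi_t=0,$$
and changes neither $\lambda$ nor the equation on $K$. Thus the equation $\Phi_{R+\sigma}=(0,\rho)$ becomes
$$\Phi_R(y)+\sigma H_R(y)=(0,\rho). \tag{8}$$
This is an equation on the fixed Banach space $B_R$.

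By (4) and the implicit function theorem, (8) has a smooth local solution $y(\sigma,\rho)$ with $y(0,\rho)=x_R(\rho)$. Pullback by $\phi_\sigma$ fixes $x_0$ and changes norms by a factor $1+O(\sigma)$. So for small $\sigma$, the element $y(\sigma,\rho)\circ\phi_\sigma^{-1}$ lies in $\mathcal B_{R+\sigma}$. By uniqueness it equals $x_{R+\sigma}(\rho)$. In particular,
$$y(\sigma,\rho)=x_{R+\sigma}(\rho)\quad\text{on }K^{R/2-1}. \tag{9}$$

Apply a derivative $\partial^\gamma$ in $(\sigma,\rho)$, with $|\gamma|\ge1$, to (8) and set $\sigma=0$. This expresses $d\Phi_R(y)\,\partial^\gamma y$ as $\partial^\gamma(0,\rho)$ plus a finite sum of terms. Each term is a derivative of $\Phi_R$ or $H_R$, of order at least $0$, evaluated on derivatives of $y$ of order less than $|\gamma|$. Lemma 2, (4) and induction give
$$\|\partial^\gamma y(0,\rho)\|\le C_\gamma,$$
uniformly in $R$ and $\rho$.

By (9), the map
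$$(R,\rho)\longmapsto x_R(\rho)|_{K^{S+1}}\in H^{m+1}(K^{S+1})\times E$$
is therefore smooth for $R>R_0+2S$, and each of its derivatives is bounded. The same argument without $\sigma$ applies to $\rho\mapsto x_\infty(\rho)$.

### Step 2. Elliptic regularity bounds the remaining derivatives

In a local holomorphic coordinate, and a local trivialization of $(\bar u^*TX,\bar u^*TL)$, equation (1) reads
$$\xi_s+\tilde J(z,\xi)\xi_t=h(z,\xi,\kappa),$$
with real boundary values. By (E1), our solutions are uniformly bounded in $C^\infty_{\rm loc}$ on $\{r<S+1\}$.

Let $\eta=\partial^\gamma\xi$ be a derivative in $(R,\rho)$. By Step 1, it is bounded in $H^{m+1}\subset C^1$. It has real boundary values and satisfies
$$\eta_s+\tilde J(z,\xi)\eta_t+B\eta=h_\gamma .$$
The coefficients are bounded in $C^\infty_{\rm loc}$. The term $h_\gamma$ is a smooth function of $z$, the derivatives of $\kappa$, and the 1-jets of the sections $\partial^\beta\xi$ with $|\beta|<|\gamma|$.

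By (E2) and induction on $|\gamma|$, each $\partial^\gamma\xi$ is bounded in every $C^k(K^S)$. It depends continuously on $(R,\rho)$ in $C^0$, hence in every $C^k$ by (E4). Consequently
$$\Delta(R,\rho,z)=\big(u_R^\rho(z)-u_\infty^\rho(z),\ \kappa_R^\rho-\kappa_\infty^\rho\big)$$
is smooth on $(R_0+2S,\infty)\times V\times K^S$, and each of its derivatives is bounded.

### Step 3. Interpolation

Cover $K^S$ by finitely many convex coordinate patches $W$, and apply (E4) on $(R,R+1)\times V\times W$. These domains are translates of one another as $R$ varies, so the constants do not depend on $R$. By (7) and Step 2,
$$\|\Delta\|_{C^q}\le C\|\Delta\|_{C^0}^{1-q/N}\|\Delta\|_{C^N}^{q/N}\le C_{q,N,S}\,e^{-c'(1-q/N)R}.$$
Take $q=k+\ell+|\alpha|$, and take $N$ so large that $c'(1-q/N)\ge c$. This proves (c) and completes the proof of the Theorem. ∎

## 6. Smoothness at infinite neck length

The purpose of the estimate in [FOOO] is smoothness in the coordinate $1/T$. Here it follows at once.

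**Corollary.** *Put $\tau=1/R$. The map $(\rho,\tau,z)\mapsto(u^\rho_{1/\tau}(z),\kappa^\rho_{1/\tau})$, for $z\in K^S$, is smooth up to $\tau=0$. In particular, the Kuranishi map $(\rho,\tau)\mapsto\kappa^\rho_{1/\tau}$ is smooth.*

*Let $g'_R$ be a second chart given by the Theorem on the same surfaces, possibly with another centre and with $(E,\nu)$ extended to a larger obstruction space. Then the coordinate change $(\rho,\tau)\mapsto\big((g'_{1/\tau})^{-1}g_{1/\tau}(\rho),\tau\big)$ is smooth up to $\tau=0$ wherever it is defined.*

*Proof.* We have $\partial_\tau=-R^2\partial_R$, and $R^Ne^{-cR}\to0$ for every $N$. By (c), all derivatives of $\Delta$ in $(\tau,\rho,z)$ tend uniformly to $0$ as $\tau\to0$. This proves the first claim. By (a), the coordinate change is $(\lambda'(g_{1/\tau}(\rho)),\tau)$, where $\lambda'$ is a fixed smooth function of $\kappa$ and finitely many values of $u$. ∎

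As in Theorems 3.13 and 6.4 of [FOOO], the surfaces $\Sigma_1$ and $\Sigma_2$ are fixed throughout. We do not treat the further material of their Chapter 8, which varies these surfaces and the coordinates at the node.
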